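\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\RT{\mathrm{RT}}
\def\lps{\mathrm{lps}}
\def\uu{\mathbf{u}}
\def\vv{\mathbf{v}}
\def\ov{\overline}

\title{The repetition threshold of rich sequences\\ with a given number of palindromic branches}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\uu_d$ be the fixed point of the morphism $i\mapsto 0(i+1)$ for $i<d-1$ and $(d-1)\mapsto 0(d-1)(d-1)$. The least repetitive rich sequences over two, three and four letters are morphic images of $\uu_3$, $\uu_5$ and $\uu_7$, and this pattern has been conjectured to continue. We prove that $\uu_d$ is optimal for every sufficiently large $d$ when one counts palindromic branches instead of letters. A rich sequence with at most $d+1$ branches has asymptotic critical exponent at least that of $\uu_d$, and if it comes close to this bound, it contains all factors of a morphic image of $\uu_d$. In particular, we determine the asymptotic repetition threshold of $d$-ary dendric sequences closed under reversal for all large $d$. The proofs use no computer search.
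\end{abstract}

\section{Introduction}

A word of length $n$ has at most $n+1$ distinct palindromic factors, the empty word included~\cite{DJP}. Words attaining this bound, and sequences all of whose factors attain it, are called \emph{rich}~\cite{GJWZ}. Rich sequences cannot avoid overlaps~\cite{PS}, and Vesti~\cite{Vesti} asked how small their repetitions can be.

The \emph{exponent} of a non-empty word is its length divided by its least period. The \emph{critical exponent} $E(\uu)$ of a sequence $\uu$ is the supremum of the exponents of its factors. The \emph{asymptotic critical exponent} $E^*(\uu)$ is the limit, as $n\to\infty$, of the same supremum taken over factors of length at least $n$. For a class $C$ of sequences, the \emph{repetition threshold} and the \emph{asymptotic repetition threshold} are
$$\RT(C)=\inf_{\uu\in C}E(\uu)\qquad\text{and}\qquad \RT^*(C)=\inf_{\uu\in C}E^*(\uu).$$

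Work on the class $\mathcal C_d$ of $d$-ary rich sequences has centred on the fixed point $\uu_d$ of
$$\varphi_d:\quad i\mapsto 0(i+1)\ \text{ for } 0\le i\le d-2,\qquad (d-1)\mapsto 0(d-1)(d-1).$$
Dvo\v r\'akov\'a, Klouda and Pelantov\'a~\cite{DKP} showed that $\uu_d$ is rich and that
\begin{equation}\label{eq:value}
E^*(\uu_d)=1+\frac1{3-\Lambda}=2+\frac{1}{\Lambda^{(d-1)/2}-1},\quad\text{where }\Lambda\in(2,3),\ \ \Lambda^{d-1}(\Lambda-2)^2=1 .
\end{equation}
They deduced that $\RT^*(\mathcal C_d)=2$. Dvo\v r\'akov\'a and Pelantov\'a~\cite{DP} used images of $\uu_d$ to prove that $\RT(\mathcal C_d)$ tends to $2$. Both results come from constructions, which give upper bounds.

The exact value $\RT(\mathcal C_d)=E^*(\uu_{2d-1})$ was found for $d=2$ by Currie, Mol and Rampersad~\cite{CMR}, for $d=3$ by Currie, Mol and Peltom\"aki~\cite{CMP}, and for $d=4$ by Dvo\v r\'akov\'a, Mol and Pelantov\'a~\cite{DMP}. Each lower bound rests on a structure theorem for one alphabet size, and the last two need extensive computation. The following statements are parts of conjectures made in~\cite{DP} and~\cite{DMP}.

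\begin{conjecture}\label{con}
Every $\uu\in\mathcal C_d$ satisfies $E(\uu)\ge E^*(\uu_{2d-1})$. If $E(\uu)$ is close enough to this bound, then $\uu$ contains all factors of a morphic image of $\uu_{2d-1}$.
\end{conjecture}

We prove a sharp lower bound and a structure theorem of this kind for all large $d$ at once, with the alphabet size replaced by another parameter. A \emph{palindromic branch} is an infinite list of palindromes $p_0,p_1,p_2,\dots$ with $|p_0|\le1$ and $p_{n+1}=a_np_na_n$ for some letters $a_n$. A sequence \emph{has at most $N$ branches} if all but finitely many of its palindromic factors belong to $N$ fixed palindromic branches. Let $\mathcal B_N$ be the class of rich sequences, over arbitrary finite alphabets, with at most $N$ branches. The sequence $\uu_d$ belongs to $\mathcal B_{d+1}$.

\begin{theorem}\label{thm:main}
There is $d_0$ such that for every $d\ge d_0$ and every $\uu\in\mathcal B_{d+1}$,
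$$E^*(\uu)\ge E^*(\uu_d).$$
Suppose moreover that
\begin{equation}\label{eq:close}
E^*(\uu)\le 2+1.01\cdot 2^{-(d-1)/2}.
\end{equation}
Then $\uu$ contains all factors of $\psi(\uu_d)$ for some non-erasing morphism $\psi$. If in addition $\uu$ is uniformly recurrent, then $E^*(\uu)=E^*(\uu_d)$.
\end{theorem}

By~\eqref{eq:value}, $E^*(\uu_d)$ is strictly below the bound in~\eqref{eq:close} for large $d$. So among uniformly recurrent sequences the minimum is an isolated value.

Let $\mathcal D_d$ be the class of $d$-ary dendric sequences~\cite{Tree} whose language is closed under reversal. It is a common generalization of Sturmian sequences, Arnoux--Rauzy sequences and codings of regular symmetric interval exchanges.

\begin{corollary}\label{cor:dendric}
For every $d\ge d_0$, we have $\RT^*(\mathcal D_d)=\RT^*(\mathcal B_{d+1})=E^*(\uu_d)$.
\end{corollary}

\begin{corollary}\label{cor:conj}
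For all sufficiently large $d$, we have $\RT(\mathcal B_{2d})=E^*(\uu_{2d-1})$, and both assertions of Conjecture~\ref{con} hold for sequences with at most $2d$ branches. In particular, they hold for every $d$-ary rich sequence in which no non-empty palindrome has two palindromic extensions.
\end{corollary}

We do not settle Conjecture~\ref{con} for the whole class $\mathcal C_d$, and our estimates do not cover small $d$.

\medskip
Section~\ref{sec:prelim} collects known facts. In Section~\ref{sec:gates}, we use a non-palindromic factor, called a gate, to split the branches into two groups. In Section~\ref{sec:lengths}, we show that each branch can essentially at most double the length of the return words in its group. Section~\ref{sec:move} shows that near equality in these bounds determines how the return words change when the gate is prolonged. Theorem~\ref{thm:main} and its corollaries are proved in Section~\ref{sec:proof}, and Section~\ref{sec:comments} comments on the hypotheses.

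\section{Preliminaries}\label{sec:prelim}

We use the standard terminology of combinatorics on words, as in~\cite{DP}. The mirror image of a word $w$ is $\ov w$, and its longest palindromic suffix is $\lps(w)$. A palindrome $p$ is a \emph{central factor} of every word $xp\ov x$. A \emph{palindromic extension} of $p$ in a sequence is a factor $apa$, where $a$ is a letter. A \emph{complete return word} to $p$ contains exactly two occurrences of $p$, as a prefix and as a suffix. A sequence is \emph{dendric} if, for each factor $w$, the bipartite graph joining a left extension $a$ to a right extension $b$ whenever $awb$ is a factor is a tree.

A proper palindromic suffix of a palindrome is also its prefix. Hence every palindromic suffix of $w$ other than $\lps(w)$ occurs in $w$ at least twice.

\begin{theorem}[\cite{DJP,GJWZ,BDGZ}]\label{thm:rich}
Let $\vv$ be a recurrent rich sequence.
\begin{enumerate}
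\item For every factor $w$, the palindrome $\lps(w)$ occurs in $w$ exactly once.
\item Every factor that is a complete return word to a palindrome is a palindrome.
\item The language of $\vv$ is closed under reversal.
\item If a factor $g$ is not a palindrome, then the occurrences of $g$ and $\ov g$ alternate. The factor that begins with one of these occurrences and ends with the next one is a palindrome.
\end{enumerate}
\end{theorem}

Every sequence in $\mathcal D_d$ is rich, and each of its palindromic factors has exactly one palindromic extension~\cite{BPS}. Its branches thus start at the empty word and at the $d$ letters, so $\mathcal D_d\subset\mathcal B_{d+1}$.

The description of bispecial factors in~\cite[Section 3]{DKP} shows that $\uu_d\in\mathcal D_d$. As $\varphi_d$ is primitive, $\uu_d$ is uniformly recurrent and has uniform letter frequencies~\cite{Q}. Finally, the language of any sequence over a finite alphabet contains the language of a uniformly recurrent sequence~\cite{F}.

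\section{Mirror return words and gates}\label{sec:gates}

In Sections~\ref{sec:gates}--\ref{sec:move}, the integer $d$ is large and $\vv\in\mathcal B_{d+1}$ is a uniformly recurrent sequence satisfying~\eqref{eq:close}. Put
$$D=0.99\cdot 2^{(d+1)/2},\qquad\text{so that}\qquad E^*(\vv)<2+2/D .$$
The symbols $O$ and $o$ refer to $d\to\infty$ and are uniform in $\vv$ and in all words considered.

We discard the branches that contain only finitely many factors of $\vv$. There remain $N\le d+1$ distinct branches, all of whose members are factors. Choose $n_0\ge2$ such that every factor of length at least $n_0$ has exponent less than $2+2/D$, and every palindromic factor of length at least $n_0$ lies on exactly one branch. The index $i\in\{1,\dots,N\}$ of that branch is the \emph{type} of the palindrome.

Let $\ell_i(w)$ be the length of the longest member of the $i$th branch occurring in a factor $w$, or $0$ if there is none. Since $w$ contains $|w|+1$ palindromes, there is a constant $\kappa$, depending on $\vv$, with
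\begin{equation}\label{eq:sum}
\Bigl|\,\sum_{i=1}^N\ell_i(w)-2|w|\,\Bigr|\le\kappa .
\end{equation}
We take $\kappa$ larger than $n_0+2N$ and than the number of palindromic factors shorter than~$n_0$. A factor is \emph{long} if its length is at least $2^d\kappa$ and it contains all factors of length $n_0+3$.

The first lemma is a quantitative form of the argument that produces overlaps in rich words, cf.~\cite{PS,Vesti}.

\begin{lemma}\label{lem:far}
Let $p$ be a central factor of a palindromic factor $P$, with $|p|\ge n_0$. If $p$ occurs in $P$ more than once, then $|P|\ge D|p|$.
\end{lemma}
\begin{proof}
By symmetry, $p$ occurs to the right of its central occurrence. Let $t$ be the distance to the nearest such occurrence. The corresponding complete return word is a palindrome, so it also occurs $t$ positions further to the left. Hence the central factor of $P$ of length $2t+|p|$ has period $t$. This gives $|p|/t<2/D$, and so $|P|\ge 2t\ge D|p|$.
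\end{proof}

Let $g$ be a long non-palindromic factor. The palindromes from Item~4 of Theorem~\ref{thm:rich} are the \emph{mirror return words} to $g$. Those beginning with $g$ are the \emph{right words} of $g$, and those ending with $g$ are its \emph{left words}. The left words of $g$ are the right words of $\ov g$, so every statement below has a mirror version.

There is exactly one mirror return word of each type $i$, namely the shortest member of the $i$th branch that contains $g$. We denote it by $r_i=r_i(g)$. Let $S^+$ and $S^-$ be the sets of types of the right and left words, and put
$$k^\pm=\#S^\pm,\qquad L^\pm=\sum_{i\in S^\pm}\ell_i(g).$$
A central factor of $r_i$ is \emph{simple} if it occurs in $r_i$ only once. Let $\rho_i=\rho_i(g)$ be the length of the longest central factor of $r_i$ that is not simple, or $0$ if there is none. The simple central factors are exactly those longer than $\rho_i$.

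The next lemma is the Compatibility Lemma of~\cite{DMP}, adapted to a non-palindromic~$g$.

\begin{lemma}\label{lem:compat}
Let $q$ be a palindrome that occurs in $r_i$ and in $r_j$, but not in $g$. Then $r_i$ and $r_j$ have the same shortest prefix containing $q$. In particular, they are both right words or both left words.
\end{lemma}
\begin{proof}
If $q$ contains $g$, then it contains $\ov g$ too, and $q=r_i=r_j$. Otherwise, cover a suffix of $\vv$ by its successive mirror return words. Each occurrence of $q$ there lies in one of them.

Take two consecutive occurrences of $q$ lying in different members $r,r'$ of this cover. They delimit a palindrome $c$. The shortest prefix of $c$ containing $g$ or $\ov g$ is the shortest suffix of $r$ containing $q$. The shortest suffix of $c$ containing $g$ or $\ov g$ is the shortest prefix of $r'$ containing $q$. As $c$ and $r$ are palindromes, $r$ and $r'$ have the same shortest prefix containing $q$. The lemma follows by induction along $\vv$.
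\end{proof}

\begin{lemma}\label{lem:simple}
Let $q$ be a palindrome occurring in a right word $r_i$.
\begin{enumerate}
\item Either $q$ occurs in $g$, or $q$ is a central factor of a right word.
\item If $q$ is a simple central factor of a right word $r_a$, then the shortest prefix of $r_i$ containing $q$ is the prefix of $r_a$ of length $(|r_a|+|q|)/2$. If moreover $a\ne i$, then $|r_a|<|r_i|$, provided $|q|\ge n_0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that $q$ does not occur in $g$. Then $q$ has a type $a$. Either $q=r_i$ or $q$ does not contain $g$, so $q$ is a central factor of $r_a$. By Lemma~\ref{lem:compat}, $r_a$ is a right word.

The first claim of Item~2 follows from Lemma~\ref{lem:compat}; if $q$ occurs in $g$, it follows from the fact that $g$ is a common prefix. Thus the first occurrence of $q$ in $r_i$ is centred at distance $|r_a|/2$ from the beginning. By symmetry, this distance is at most $|r_i|/2$. Equality would mean that $q$ has type $i$.
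\end{proof}

\begin{definition}
A long non-palindromic factor $g$ is a \emph{gate} if $\rho_i(g)\ge\ell_i(g)-2$ for all $i$. A word $zc$, where $c$ is a letter, \emph{ends with a turn} if $|\lps(zc)|<|\lps(z)|+2$.
\end{definition}

For a gate we have $\rho_i\ge n_0$, and Lemma~\ref{lem:far} gives
\begin{equation}\label{eq:lower}
|r_i|\ge D\rho_i\ge D(\ell_i(g)-2).
\end{equation}
By~\eqref{eq:sum}, every gate therefore has a mirror return word of length at least $D|g|/N$.

\begin{lemma}\label{lem:gates}
Gates exist. Moreover, let $g$ be a gate, and let $g'$ be a proper prefix of a right word of $g$ such that $|g'|>|g|$ and $g'$ ends with a turn. Then $g'$ is a gate, and its right words are the right words of $g$ that begin with $g'$.
\end{lemma}
\begin{proof}
Let $f$ be a long non-palindromic factor, and let $q$ be the longest palindrome of type $i$ in $f$. Suppose that $\rho_i(f)<|q|-2$. Then $q$ is simple in $r_i(f)$.

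If $r_i(f)$ is a right word, the occurrence of $q$ in its prefix $f$ is the central one. By maximality, $q$ is a suffix of $f$, so $q=\lps(f)$. This is impossible when $f$ ends with a turn, because then $q$ without its two end letters occurs twice in $f$. So for $f$ ending with a turn, the gate condition can fail only in the mirror situation:
\begin{center}
($*$)\quad $r_i(f)$ ends with $f$, and its central occurrence of $q$ is a prefix of this suffix $f$.
\end{center}

The first branch contains arbitrarily long palindromes with two right extensions. Otherwise, by closure under reversal, every occurrence of some member $p$ would extend on both sides to all longer members. As $p$ recurs, the two-sided sequence defined by the branch would be periodic, contrary to $E^*(\vv)<\infty$.

Take a long such $p$, and a letter $c$ such that $pc$ is a factor and $cpc$ is not on the branch. Then $f=pc$ ends with a turn. It is not a palindrome, since it is not a power of a letter. In ($*$), $q$ would be the longest palindromic prefix $p$ of $f$, and $r_1(f)$ would be $cpc$. So $pc$ is a gate.

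Now let $g'$ be as in the statement. It contains $g$ but not $\ov g$, so it is not a palindrome. For the same reason, each occurrence of $g'$ starts a right word of $g$ with prefix $g'$. This word ends with $\ov{g'}$, which proves the claim about right words. A palindromic prefix $q$ of $g'$ cannot contain $g$, so it is a factor of $g$. Hence, for $q$ of type $i$, we have $|q|-2\le\rho_i(g)\le\rho_i(g')$, and the gate condition does not fail in ($*$).
\end{proof}

\section{Lengths of mirror return words}\label{sec:lengths}

Fix a gate $g$ and write $k=k^+$. Number the types so that the right words are $r_1,\dots,r_k$, with $|r_1|\le\dots\le|r_k|$. In this section, a \emph{simple palindrome} is a simple central factor of a right word. Every other palindrome occurring in a right word is a \emph{source}. By Lemma~\ref{lem:simple}, the number of sources is at most
$$m=|g|+1+\rho_1+\dots+\rho_k .$$
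There are $(|r_j|-\rho_j)/2$ simple palindromes of type $j$.

Starting from a simple palindrome $q$, pass repeatedly to the longest proper palindromic suffix until a source is reached. We call it \emph{the source of $q$}; it is also a prefix of $q$. The \emph{trace} of $q$ is the set of types of the simple palindromes met on the way, $q$ included.

\begin{lemma}\label{lem:count}
A simple palindrome is determined by its source and its trace. Its type is the largest element of the trace.
\end{lemma}
\begin{proof}
Let $q$ be simple of type $i$, and let $q'$ be its longest proper palindromic suffix. Apply Item~1 of Theorem~\ref{thm:rich} to $q$ without its first letter. It shows that $q$ is a complete return word to $q'$. A branch contains at most one complete return word to $q'$, so $q$ is determined by $q'$ and $i$.

If $q'$ is simple of type $a$, then $a\neq i$, as $q'$ occurs twice in $q$. Hence $a<i$ by Lemma~\ref{lem:simple}. So the types are met in decreasing order, and $q$ can be rebuilt from its source and its trace.
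\end{proof}

Call a gate \emph{balanced} if $k^+\le0.51d$ and $k^-\le0.51d$.

\begin{lemma}\label{lem:balanced}
There exists a balanced gate.
\end{lemma}
\begin{proof}
Take any gate $f$, and let $r$ be its longest mirror return word. After replacing $f$ by $\ov f$ if necessary, $r$ is a right word. Put $n=\lfloor N|r|/D\rfloor$, so that $n\ge|f|$.

Some prefix $g$ of $r$ with $n<|g|\le2n+1$ ends with a turn. Otherwise the prefix of length $2n+1$ would have a suffix of length at least $2n+2$. By Lemma~\ref{lem:gates}, $g$ is a gate whose longest right word is $r$. We have
$$\frac{D|g|}{3N}\le|r|<\frac{D|g|}{N},$$
so some left word of $g$ has length at least $D|g|/N$.

By~\eqref{eq:lower}, $m\le 2|g|+N|r|/D\le7N|r|/D$. Lemma~\ref{lem:count} gives $|r|/2\le|r|-\rho_k\le2^km$. Hence $2^{k^+}\ge D/(14N)$, and the same argument applies to $k^-$. Thus $k^\pm\ge d/2-O(\log d)$. Since $k^++k^-\le d+1$, the gate $g$ is balanced.
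\end{proof}

Lemma~\ref{lem:count} allows a source to generate up to $2^k$ simple palindromes. We now show that a large source whose type lies in $S^+$ generates far fewer.

\begin{lemma}\label{lem:rare}
Let $s$ be a central factor of a right word $r_b$, with $n_0\le|s|\le\rho_b$. Then the number of occurrences of $s$ in any right word is
$$O\Bigl(k^3\,\bigl(m/|s|\bigr)^3\,\bigl(2^k/D\bigr)^2\Bigr).$$
\end{lemma}
\begin{proof}
Let $h_i$ be the prefix of $r_i$ of length $\lceil|r_i|/2\rceil$. Let $\alpha_i$ be the number of occurrences of $s$ in $r_i$. Let $\beta_i$ and $\gamma_i$ be the maximal lengths of a factor avoiding $s$ in $h_i$ and in $r_i$, respectively. Put $Z_i=\max\{\sqrt2\,\beta_i,\gamma_i\}$. All four quantities are set to $0$ for $i=0$.

Fix $i$. Let $z$ be the longest prefix of $h_i$ such that $q=\lps(z)$ is simple, and let $a$ be the type of $q$. If there is no such prefix, let $z$ and $q$ be empty and $a=0$. In the first case, Lemma~\ref{lem:simple} shows that $z$ is the prefix of $r_a$ ending with the central occurrence of $q$. It is longer than $h_a$, so $a\ne i$, and therefore $a<i$.

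The longest palindromic suffixes of the longer prefixes of $h_i$ are distinct sources. Hence
$$|h_i|\le|z|+m\qquad\text{and}\qquad\beta_i\le\gamma_a+m .$$
Since $|s|\le m$, every occurrence of $s$ in $r_i$ lies in the prefix $z$, in the suffix $\ov z$, or in a central factor of length at most $4m$. Factors of length at least $n_0$ have exponent below $3$, so two occurrences of $s$ are at distance at least $|s|/2$. Thus there are at most $\mu=9m/|s|$ occurrences of the last kind.

\begin{description}
\item[Case A: $s$ does not occur in $q$.] Every occurrence of $s$ in $z$ is centred strictly to the left of the centre of $r_a$. So there are at most $\alpha_a/2$ of them. As $\gamma_i\le2\beta_i$, we obtain
$$\alpha_i\le\alpha_a+\mu,\qquad Z_i\le2Z_a+2m .$$

\item[Case B: $s$ occurs in $q$.] Some occurrence of $s$ in $q$ is centred at or to the right of the centre of $r_a$. A suffix of $z$ avoiding $s$ therefore lies in the right half of $r_a$, except for at most $|s|$ letters. So its length is at most $\beta_a+m$, and $\gamma_i\le\max\{\gamma_a,\,2\beta_a+4m\}$. We obtain
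$$\alpha_i\le2\alpha_a+\mu,\qquad Z_i\le\sqrt2\,Z_a+4m .$$
\end{description}
Let $t$ be the number of indices $i$ in Case B. Induction on the running maxima gives
$$\max_i\alpha_i\le k\mu\,2^t,\qquad\max_iZ_i\le4km\,2^{k-t/2},$$
and hence $(\max_i\alpha_i)(\max_iZ_i)^2\le16k^3\mu m^24^k$.

By Lemma~\ref{lem:far}, the shortest central factor of $r_b$ containing $s$ more than once has length at least $D|s|$. Its left half, without the first letter, avoids $s$. So $Z_b\ge D|s|/3$, and the lemma follows.
\end{proof}

\begin{proposition}\label{prop:tight}
We have $N=d+1$. Every balanced gate satisfies the following statements and their mirror versions.
\begin{enumerate}
\item $L^+,L^-\ge2^{-d/100}|g|$, and $|r_j|\le2^{j-1}L^-+o\bigl(D\min\{L^+,L^-\}\bigr)$ for $1\le j\le k$.
\item The numbers $D\sum_{j\le k}\rho_j$, \ $\sum_{j\le k}|r_j|$ \ and \ $2^kL^-$ lie between $0.999\,DL^+$ and $1.03\,DL^+$.
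\item For $1\le j<k$, the word $r_{j+1}$ contains a simple palindrome of type $j$.
\end{enumerate}
\end{proposition}
\begin{proof}
Put $\Sigma=\sum_{j\le k}|r_j|$ and $\theta=2^{-d/20}m$. Note that $\theta\ge\kappa$ and $2^k/D\le2^{d/100}$. We split the sources into three groups.
\begin{itemize}
\item Sources with a type in $S^-$. They occur in $g$, so there are at most $L^-/2+N$ of them.
\item Other sources shorter than $\theta$. There are at most $\kappa+k\theta$ of them.
\item The remaining ones, at most $m$ in number. By Lemma~\ref{lem:rare}, each occurs $O(d^32^{0.17d})$ times in $r_j$.
\end{itemize}
A source from the first two groups generates at most $2^{j-1}$ simple palindromes of type $j$, by Lemma~\ref{lem:count}. For the third group, note that distinct central factors of $r_j$ with prefix $s$ give distinct occurrences of $s$. Therefore
\begin{equation}\label{eq:upper}
|r_j|\le2^{j-1}L^-+O(d\,2^{0.46d})\,m .
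\end{equation}
We have $m\le2|g|+\Sigma/D$ and $L^-\le3|g|$. Summing~\eqref{eq:upper} over $j$ thus gives $\Sigma=O(2^{0.51d}|g|)$ and $m=O(2^{0.01d}|g|)$. So the error terms in~\eqref{eq:upper} add up to $O(d^22^{0.47d}|g|)$. Together with~\eqref{eq:lower}, this yields
\begin{equation}\label{eq:chain}
D(L^+-2N)\le D\sum_{j\le k}\rho_j\le\Sigma\le2^{k^+}L^-+O(d^22^{0.47d}|g|).
\end{equation}
In particular, $L^+\le2^{d/100}L^-+o(|g|)$. Since $L^++L^-\ge2|g|-\kappa$, we get $L^-\ge2^{-d/100}|g|$. The same holds for $L^+$ by symmetry. Hence $DL^\pm\ge2^{0.49d}|g|$, and Item~1 follows.

Now~\eqref{eq:chain} and its mirror version read
$$(1-o(1))\,DL^+\le2^{k^+}L^-,\qquad(1-o(1))\,DL^-\le2^{k^-}L^+ .$$
Their product gives $2^N\ge(1-o(1))D^2=(0.9801-o(1))\,2^{d+1}$, so $N=d+1$. The second inequality then gives
$$2^{k^+}L^-\le(1+o(1))\,2^NL^+/D\le1.021\,DL^+ .$$
With~\eqref{eq:chain}, this proves Item~2.

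If Item~3 failed for some $j$, no trace would contain both $j$ and $j+1$. At most $\frac34\,2^k$ traces would remain. The same count would give $\Sigma\le\frac34\,2^kL^-+o(DL^+)$, contrary to Item~2.
\end{proof}

\section{Prolongation of a balanced gate}\label{sec:move}

Let $l$ be a left word and $r$ a right word of $g$. We write $[l,r,l]$ for the word formed by $l$, $r$ and $l$, where the first two overlap in $g$ and the last two overlap in $\ov g$.

\begin{proposition}\label{prop:step}
Let $g$ be a balanced gate with $k^+\ge k^-$. Let $r_1,\dots,r_{k^+}$ be its right words and $l_1,\dots,l_{k^-}$ its left words, both ordered by length. Then there is a balanced gate $g'=gw$ whose right words are $r_2,\dots,r_{k^+}$ and whose left words, ordered by length, are
$$\ov w\,l_1w,\ \dots,\ \ov w\,l_{k^-}w,\ \ \ov w\,[l_{k^-},r_1,l_{k^-}]\,w .$$
The last word is longer than $2|g'|$.
\end{proposition}
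\begin{proof}
Throughout the proof, Items 1--3 are those of Proposition~\ref{prop:tight}.

\medskip\noindent\textbf{The new gate.}
Let $z$ be the longest common prefix of $r_1$ and $r_2$. It is a proper prefix of both and begins with $g$. Let $g'=zc=gw$ be the prefix of $r_2$ of length $|z|+1$.

By Item~3 and Lemma~\ref{lem:simple}, $|r_1|<|r_2|$ and $z$ ends with a simple central factor of $r_1$, in its central position. This factor is $\lps(z)$. The letter preceding it is the letter following $z$ in $r_1$, which differs from $c$. So $g'$ ends with a turn, and it is a gate by Lemma~\ref{lem:gates}.

For $2\le j<k^+$, the longest common prefix of $r_j$ and $r_{j+1}$ contains a simple palindrome of type $j$. By Lemma~\ref{lem:simple}, $r_1$ contains no such palindrome. By induction, all of $r_2,\dots,r_{k^+}$ begin with $g'$. They are the right words of $g'$, and type $1$ passes from $S^+$ to $S^-$. As $k^-\le(d+1)/2$, the gate $g'$ is balanced.

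\medskip\noindent\textbf{The new word of type 1 is the longest left word.}
Write $L=L^-(g)$ and $L^+=L^+(g)$. Additive errors of size $O(\kappa)$ are negligible compared with $L$ and $L^+$, by Item~1. The mirror version of Item~2 gives
\begin{equation}\label{eq:old}
0.999\,DL\le2^{k^-}L^+\le1.03\,DL .
\end{equation}
Since $2^{k^-}\le D/0.99$, it follows that $L^+\ge0.98L$.

The word $r_1$ is the shortest of at least $d/2$ right words. So~\eqref{eq:lower} and Item~2 give $\ell_1(g)=o(L^+)$. For $2\le j\le k^+$, we have $\ell_j(g)\le\ell_j(z)\le\rho_j(g)$, and the letter $c$ adds only one palindrome. Hence Item~2 gives
$$0.999\,L^+\le L^+(g')\le1.031\,L^+ .$$
Combining this with~\eqref{eq:old}, and then applying the mirror version of Item~2 to $g'$, we get
\begin{equation}\label{eq:new}
1.996\,DL\le2^{k^-+1}L^+(g')\le2.124\,DL,\qquad1.93L\le L^-(g')\le2.13L .
\end{equation}
By Lemma~\ref{lem:simple}, $\ell_i(g')=\ell_i(g)$ for all $i\in S^-(g)$. Thus $\ell_1(g')=L^-(g')-L\ge0.93L$, and~\eqref{eq:lower} gives
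\begin{equation}\label{eq:long}
|r_1(g')|\ge0.92\,DL .
\end{equation}
By Item~1 and~\eqref{eq:new}, every left word of $g'$ except the longest has length at most $\frac14\cdot2.124\,DL+o(DL)$. So $r_1(g')$ is the longest one.

\medskip\noindent\textbf{The old word $r_1$ is simple in $r_1(g')$.}
Apply the mirror version of Item~2 to $g'$, together with the gate condition for the types in $S^-(g)$. This gives
$$\rho_1(g')\le1.03\,L^-(g')-(L-2N)\le1.2L .$$
On the other hand, $\ell_1(r_1)=|r_1|$, so~\eqref{eq:sum} gives
$$|r_1|\ge\sum_{i\ne1}\ell_i(r_1)-\kappa\ge L^++L-\ell_1(g)-\kappa\ge1.9L .$$
Hence $r_1$ occurs in $r_1(g')$ exactly once. By the mirror version of Lemma~\ref{lem:simple}, it occurs in no other left word of $g'$.

\medskip\noindent\textbf{The left words of $g'$.}
Since $g'$ does not contain $\ov g$, every left word of $g'$ has the form $\ov w\,P\,w$, where the palindrome $P$ begins with $\ov g$ and ends with $g$. The occurrences of $g$ and $\ov g$ divide $P$ into overlapping left and right words of $g$. These alternate, and the first and last are left words. Each right word among them is $r_1$, because the other right words begin with $g'$.

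By the previous step, $P$ is a single left word of $g$ for every type other than $1$. For type $1$, we have $P=[l,r_1,l]$ for some left word $l$ of $g$. Item~1 gives $|w|\le|g'|\le|r_1|=o(DL)$. If $l\ne l_{k^-}$, then Item~1 and~\eqref{eq:old} give $|l|\le0.26\,DL$, which contradicts~\eqref{eq:long}. Finally, \eqref{eq:long} shows that $|r_1(g')|>2|g'|$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By~\eqref{eq:value}, $\uu_d$ satisfies~\eqref{eq:close} for large $d$. So we may assume that $\uu$ satisfies~\eqref{eq:close} as well. Choose a uniformly recurrent sequence $\vv$ whose factors are factors of $\uu$, with $\vv=\uu$ if $\uu$ is uniformly recurrent. The previous sections apply to $\vv$. It suffices to show that $\vv$ contains all factors of some $\psi(\uu_d)$ and that $E^*(\vv)=E^*(\uu_d)$.

\medskip\noindent\textbf{A recurrence for the return words.}
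Start with a balanced gate. Applying Proposition~\ref{prop:step} or its mirror version several times, we reach a gate with
$$k^+=k:=\lceil(d+1)/2\rceil,\qquad k^-=k':=\lfloor(d+1)/2\rfloor .$$
From then on, we can apply the proposition and its mirror version alternately, forever. One application of each is a \emph{round}.

Write the initial gate as $xy$ in any way. Letters added on the left are attached to $x$, and letters added on the right to $y$. The \emph{kernel} of a right word $xX\ov x$ is $X$, and the kernel of a left word $\ov y\,Yy$ is $Y$. Every newly created word is long enough to have a non-empty kernel. This kernel stays unchanged until the word becomes the shortest on its side and is removed.

After finitely many rounds, all mirror return words therefore have non-empty kernels. Let $g$ be the gate at that moment, and count rounds from there. Denote the right kernels after $j$ rounds by $X_j,\dots,X_{j+k-1}$ and the left kernels by $Y_j,\dots,Y_{j+k'-1}$, ordered by length. Proposition~\ref{prop:step} says that
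$$Y_{j+k'}=Y_{j+k'-1}\,X_j\,Y_{j+k'-1},\qquad X_{j+k}=X_{j+k-1}\,Y_j\,X_{j+k-1}\qquad(j\ge0).$$
Put $A_j=X_{j+k-1}$. Since $k+k'=d+1$, we obtain
\begin{equation}\label{eq:rec}
A_{j+1}=A_jY_jA_j\quad(j\ge0),\qquad Y_{j+1}=Y_jA_{j-d+1}Y_j\quad(j\ge d-1).
\end{equation}

\medskip\noindent\textbf{The morphism $\psi$.}
Let $F_0$ be the empty word and $t_0=0$. Define $F_{j+1}=\varphi_d(F_j)0$, and define $t_{j+1}$ by $0\,t_{j+1}=\varphi_d(t_j)$. The words $F_j$ are prefixes of $\uu_d$ of growing length. We have $t_j=j$ for $j\le d-1$ and $t_d=(d-1)(d-1)$. Applying $\varphi_d$ repeatedly gives
$$F_{j+1}=F_jt_jF_j\quad(j\ge0),\qquad t_{j+1}=t_jF_{j-d+1}t_j\quad(j\ge d-1).$$
Put $\psi(i)=A_0Y_i$ for $0\le i\le d-1$. By~\eqref{eq:rec} and induction,
$$\psi(F_j)A_0=A_j\qquad\text{and}\qquad\psi(t_j)=A_0Y_j\qquad\text{for all }j\ge0 .$$
Every $A_j$ is a factor of $\vv$, so $\vv$ contains all factors of $\psi(\uu_d)$.

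\medskip\noindent\textbf{The exponent.}
Let $\hat\vv$ be the sequence of successive mirror return words to $g$ in $\vv$, written over the $d+1$ formal letters $X_0,\dots,X_{k-1},Y_0,\dots,Y_{k'-1}$. It is uniformly recurrent. The concatenations in~\eqref{eq:rec} are made at occurrences of $g$ and $\ov g$, so~\eqref{eq:rec} also holds for the corresponding factors of $\hat\vv$. Hence $\hat\vv$ has the same language as $\hat\psi(\uu_d)$, where $\hat\psi$ is given by the same formulas over the formal letters. This language depends only on $d$ and has uniform letter frequencies.

Replacing the formal letters by the kernels maps $\hat\vv$ to a suffix of $\vv$. By uniform frequencies, it multiplies the lengths of long factors by asymptotically the same constant. Hence $E^*(\vv)\ge E^*(\hat\vv)$.

Conversely, consider a factor of $\vv$ with period $t$. The occurrences of $g$ and $\ov g$ in it repeat with period $t$. So, up to a bounded number of letters at its ends, it is the image of a repetition in $\hat\vv$ whose period is mapped to a word of length $t$. Hence $E^*(\vv)\le E^*(\hat\vv)$.

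Thus $E^*(\vv)$ has the same value for all uniformly recurrent $\vv\in\mathcal B_{d+1}$ satisfying~\eqref{eq:close}. One of these sequences is $\uu_d$, so $E^*(\vv)=E^*(\uu_d)$.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{cor:dendric} and~\ref{cor:conj}]
Corollary~\ref{cor:dendric} follows from $\uu_d\in\mathcal D_d\subset\mathcal B_{d+1}$.

Since $E(\uu)\ge E^*(\uu)$, Theorem~\ref{thm:main} with $2d-1$ in place of $d$ gives both assertions of Conjecture~\ref{con} on $\mathcal B_{2d}$. In particular, $\RT(\mathcal B_{2d})\ge E^*(\uu_{2d-1})$.

For $d\ge4$, the main theorem of~\cite{DP} provides a morphism $\pi$ such that $\pi(\uu_{2d-1})$ is rich and has critical exponent $E^*(\uu_{2d-1})$. This morphism sends the letters to palindromes over pairwise disjoint alphabets. As shown there, every long palindrome in $\pi(\uu_{2d-1})$ is a central factor of the image of a palindromic factor of $\uu_{2d-1}$. So $\pi(\uu_{2d-1})\in\mathcal B_{2d}$, and the bound is attained.

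Finally, suppose that no non-empty palindrome of a $d$-ary sequence has two palindromic extensions. Then each non-empty palindrome is determined by its length and by its central factor $a$ or $aa$. So the sequence has at most $2d$ branches.
\end{proof}

\section{Comments on the hypotheses}\label{sec:comments}

Some bound on the number of branches is necessary in Theorem~\ref{thm:main}, even over two letters, because $\RT^*(\mathcal C_2)=2$~\cite{DKP}. Our proof uses the bound in two ways. It limits the number of mirror return words. It also guarantees that every sufficiently long palindrome extends palindromically until it reaches the gate, which is what Lemma~\ref{lem:simple} needs.

In a general rich sequence, a palindrome may have no palindromic extension, and the doubling bound of Lemma~\ref{lem:count} has no direct analogue. For instance, there is a square-free rich word over five letters of length $33>2^5$~\cite{Vesti}. Corollary~\ref{cor:conj} shows that, for large $d$, a counterexample to Conjecture~\ref{con} cannot have at most $2d$ branches.

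The constant $d_0$ can be computed from the proof, but it is large and we have not tried to reduce it. We expect the inequality $E^*(\uu)\ge E^*(\uu_d)$ to hold on $\mathcal B_{d+1}$ for every $d\ge2$. A proof along the present lines would need an exact replacement for Lemma~\ref{lem:rare}.

\begin{thebibliography}{99}

\bibitem{BPS} L'. Balkov\'a, E. Pelantov\'a, \v S. Starosta, Sturmian jungle (or garden?) on multiliteral alphabets, RAIRO Theor. Inform. Appl. 44 (2010), 443--470.

\bibitem{Tree} V. Berth\'e, C. De Felice, F. Dolce, J. Leroy, D. Perrin, C. Reutenauer, G. Rindone, Acyclic, connected and tree sets, Monatsh. Math. 176 (2015), 521--550.

\bibitem{BDGZ} M. Bucci, A. De Luca, A. Glen, L. Q. Zamboni, A connection between palindromic and factor complexity using return words, Adv. in Appl. Math. 42 (2009), 60--74.

\bibitem{CMP} J. D. Currie, L. Mol, J. Peltom\"aki, The repetition threshold for ternary rich words, Electron. J. Combin. 32(2) (2025), \#P2.55.

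\bibitem{CMR} J. D. Currie, L. Mol, N. Rampersad, The repetition threshold for binary rich words, Discrete Math. Theor. Comput. Sci. 22(1) (2020).

\bibitem{DJP} X. Droubay, J. Justin, G. Pirillo, Episturmian words and some constructions of de Luca and Rauzy, Theoret. Comput. Sci. 255 (2001), 539--553.

\bibitem{DKP} L'. Dvo\v r\'akov\'a, K. Klouda, E. Pelantov\'a, The asymptotic repetition threshold of sequences rich in palindromes, European J. Combin. 126 (2025), 104124.

\bibitem{DMP} L'. Dvo\v r\'akov\'a, L. Mol, E. Pelantov\'a, An automated approach to structure theorems for minimally repetitive rich words, arXiv:2611.13676 (2026).

\bibitem{DP} L'. Dvo\v r\'akov\'a, E. Pelantov\'a, The limit of repetition thresholds of rich sequences, arXiv preprint (2025).

\bibitem{F} H. Furstenberg, Recurrence in Ergodic Theory and Combinatorial Number Theory, Princeton University Press, 1981.

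\bibitem{GJWZ} A. Glen, J. Justin, S. Widmer, L. Q. Zamboni, Palindromic richness, European J. Combin. 30 (2009), 510--531.

\bibitem{PS} E. Pelantov\'a, \v S. Starosta, Languages invariant under more symmetries: overlapping factors versus palindromic richness, Discrete Math. 313 (2013), 2432--2445.

\bibitem{Q} M. Queff\'elec, Substitution Dynamical Systems -- Spectral Analysis, Lecture Notes in Mathematics 1294, Springer, 1987.

\bibitem{Vesti} J. Vesti, Rich square-free words, Theoret. Comput. Sci. 687 (2017), 48--61.

\end{thebibliography}
\end{document}
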